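\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{case}{Case}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{Cores and the threshold for $tK_m$-goodness of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract:}
Zhang and Chen proved that, for fixed $m$ and $t$, a large connected graph $G$ with $n$ vertices and $n+k-2$ edges satisfies
\[
r(G,tK_m)=(n-1)(m-1)+t
\]
whenever $k\le c(m,t)n^{\frac{2}{m-1}}$. For $m\ge4$ we prove this equality for all
\[
k\le cn^{\frac{2}{m-1}}(\log n)^{\frac{2(m-2)}{m-1}}\quad\text{and}\quad t\le cn,
\]
where $c$ depends only on $m$. For $m=3$ we prove it for all $k,t\le cn$. The linear ranges have the best possible order, and recent lower bounds on $r(K_s,K_m)$ show that the exponent of $\log n$ is best possible. Moreover, the range of $k$ is optimal up to a constant factor if and only if the Ajtai--Koml\'os--Szemer\'edi bound on $r(K_s,K_m)$ is. The proof combines an exact formula for $r(G,tK_m)$ in terms of the $3$-core of $G$ with an extension of that bound from cliques to all graphs of the same size.
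\end{quote}

\section{Introduction}

How many edges can be added to a tree before its Ramsey number against a union of cliques starts to grow? Here the \emph{Ramsey number} $r(G,H)$ is the least $N$ for which every red-blue coloring of the edges of $K_N$ has a red $G$ or a blue $H$, and $tK_m$ is the union of $t$ disjoint copies of $K_m$. A construction of Burr~\cite{Burr1981} shows that every connected graph $G$ with $n\ge t$ vertices satisfies
\begin{equation}\label{lower}
r(G,tK_m)\ge (n-1)(m-1)+t,
\end{equation}
and $G$ is called \emph{$tK_m$-good} when equality holds.

Chv\'atal~\cite{Chvatal} proved that all trees are $K_m$-good. Burr, Erd\H{o}s, Faudree, Rousseau, and Schelp~\cite{BEFRS} showed that a large tree remains $K_m$-good after any $c(m)n^{2/(m-1)}$ edges are added, and Luo and Peng~\cite{LuoPeng} proved that large trees are $tK_m$-good. The next theorem contains both extensions.

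\begin{theorem}[Zhang and Chen~\cite{ZC}]\label{ZC}
For $m\ge2$ and $t\ge1$ there is $c=c(m,t)>0$ such that, for large $n$, every connected graph with $n$ vertices and $n+k-2$ edges, where $k\le cn^{\frac2{m-1}}$, is $tK_m$-good.
\end{theorem}

Its proof rests on a trichotomy: a sparse graph has a long suspended path, a large matching of end-edges, or few vertices other than leaves. (A path is \emph{suspended} if its internal vertices have degree $2$, and an \emph{end-edge} is an edge containing a leaf.) The constant obtained is $O(t^{-2})$.

A limit on $k$ comes from the classical Ramsey numbers, since the added edges may form a clique. Write
\[
R_m(s)=\frac{s^{m-1}}{(\log s)^{m-2}}.
\]
Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS} proved that, for fixed $m\ge3$,
\begin{equation}\label{AKS}
r(K_s,K_m)=O(R_m(s)).
\end{equation}
This is tight up to a power of $\log s$, as shown by Mattheus and Verstra\"ete~\cite{MV} for $m=4$ and by Brada\v{c}~\cite{Bradac} in general. Recent preprints of OpenAI~\cite{OAI5,OAI6} for $m\ge5$ and of K.~Chen~\cite{KChen} for $m=4$ give
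\begin{equation}\label{recent}
r(K_s,K_m)\ge R_m(s)(\log s)^{-o(1)}.
\end{equation}

We extend Theorem~\ref{ZC} up to the limit suggested by~\eqref{AKS}, and allow $t$ to be linear in $n$. Define
\[
\Phi_3(n)=n,\qquad \Phi_m(n)=n^{\frac2{m-1}}(\log n)^{\frac{2(m-2)}{m-1}}\quad(m\ge4).
\]

\begin{theorem}\label{main}
For every $m\ge3$ there is $c=c(m)>0$ with the following property. If $G$ is a connected graph with $n$ vertices and $n+k-2$ edges, $1\le k\le c\,\Phi_m(n)$, and $1\le t\le cn$, then
\[
r(G,tK_m)=(n-1)(m-1)+t.
\]
\end{theorem}

The range of $t$ has the right order, because the path $P_n$ is not $tK_m$-good for $\lceil n/2\rceil<t\le n$ (see the remark in Section~\ref{sec6}). To discuss the range of $k$, let $\kappa_{m,t}(n)$ be the largest $k$ such that all connected graphs with $n$ vertices and at most $n+k-2$ edges are $tK_m$-good. The \emph{cycle rank} of a graph is the least number of edges whose deletion leaves a forest.

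\begin{theorem}\label{sharp}
Fix $m\ge3$, let $n\to\infty$, and let $1\le t\le c(m)n$.
\begin{enumerate}[(1)]
\item If $m=3$, then $\kappa_{m,t}(n)=\Theta(n)$.
\item If $m\ge4$, then $\kappa_{m,t}(n)=\Phi_m(n)(\log n)^{o(1)}$.
\item If $m\ge4$ and $t$ is fixed, then $\kappa_{m,t}(n)=\Theta(\Phi_m(n))$ if and only if $r(K_s,K_m)=\Theta(R_m(s))$.
\item If $m\ge4$ and $n$ is large, then $\kappa_{m,t}(n)$ equals the least cycle rank of a graph $F$ with minimum degree at least $3$ and $r(F,tK_m)>(n-1)(m-1)+t$.
\end{enumerate}
\end{theorem}

The upper bound in part (1) is due to Brandt~\cite{Brandt}. We do not remove the factor $(\log n)^{o(1)}$ in part (2); by part (3), doing so is equivalent to proving that~\eqref{AKS} is tight. The estimate~\eqref{recent} is used only in parts (2) and (4).

Theorem~\ref{main} has two ingredients. The \emph{$3$-core} $G^*$ of $G$ is the graph left after repeatedly deleting vertices of degree at most $2$. The first ingredient shows that the $3$-core is the only obstruction to goodness.

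\begin{theorem}\label{core}
For every $m\ge2$ there is $c_0=c_0(m)>0$ with the following property. If $G$ is a connected graph with $n$ vertices and $n+k-2$ edges, $t\ge1$, and each of $k$, $t$, and $r(G^*,K_{m-1})$ is at most $c_0n$, then
\[
r(G,tK_m)=\max\{(n-1)(m-1)+t,\ r(G^*,tK_m)\}.
\]
\end{theorem}

Since $G^*$ has at most $3k$ edges, it remains to bound $r(F,K_m)$ for graphs $F$ with $\ell$ edges and no isolated vertices. For $m\ge4$, Erd\H{o}s conjectured that the maximum is attained when $F$ is as nearly complete as possible (see~\cite{Sudakov}). The bound used in~\cite{ZC} is $(2\ell+1)^{(m-1)/2}$, and Sudakov~\cite{Sudakov} proved $O(\ell^{(m-1)/2}/(\log\ell)^{(m-3)/2})$. The latter would give a range of $k$ smaller than ours by a factor of $\log n$. The second ingredient matches the best known bound for cliques.

\begin{theorem}\label{size}
Fix $m\ge4$. Every graph $F$ with $\ell\ge2$ edges and no isolated vertices satisfies
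\[
r(F,K_m)=O\left(\frac{\ell^{(m-1)/2}}{(\log\ell)^{m-2}}\right).
\]
\end{theorem}

Section~\ref{sec2} proves Theorem~\ref{size}. Section~\ref{sec3} gives a form of the trichotomy suited to large $t$, and Section~\ref{sec4} contains two further lemmas. Theorem~\ref{core} is proved in Section~\ref{sec5}, and Theorems~\ref{main} and~\ref{sharp} in Section~\ref{sec6}.

We write $|F|$ and $e(F)$ for the order and size of $F$. Logarithms are natural, $0\log0=0$, and $r(F,H)=0$ if $F$ has no vertices. For a nonempty graph $F$ without isolated vertices,
\begin{equation}\label{copies}
r(F,K_m)+t-1\le r(F,tK_m)\le r(F,K_m)+m(t-1).
\end{equation}
For the first inequality, add $t-1$ vertices incident only with blue edges to an extremal coloring. For the second, remove blue cliques one at a time.

\section{An upper bound for $r(F,K_m)$ in terms of size}\label{sec2}

We begin with a known bound and the usual greedy embedding.

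\begin{lemma}[Sidorenko~\cite{Sidorenko}; Goddard and Kleitman~\cite{GK}]\label{triangle}
If $F$ has no isolated vertices, then $r(F,K_3)\le2e(F)+1$.
\end{lemma}

\begin{lemma}\label{greedy}
Suppose that $F$ arises from $F_1$ by adding vertices one at a time, each joined to at most $d$ earlier vertices. If all blue degrees in $K_N$ are at most $\Delta$ and $N\ge d\Delta+|F|$, then every red $F_1$ extends to a red $F$. Consequently, for $j\ge2$,
\[
r(F,K_j)\le\max\{r(F_1,K_j),\ d\,r(F,K_{j-1})+|F|\}.
\]
\end{lemma}

\begin{proof}
When a vertex is added, at most $d\Delta$ images are excluded by blue edges and fewer than $|F|$ are occupied. In a coloring with no red $F$ and no blue $K_j$, all blue degrees are less than $r(F,K_{j-1})$.
\end{proof}

Sudakov~\cite{Sudakov} places the vertices of large degree in a red clique and embeds the rest greedily. When blue degrees are at most $pN$, the greedy step handles degrees up to about $1/p$. The next lemma gains a factor of order $\log(1/p)$ when blue triangles are scarce. Its proof adapts the weights and entropy of Johansson's coloring argument~\cite{Johansson} (see also~\cite{MR}). Throughout this section, $\varepsilon=10^{-4}$.

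\begin{lemma}\label{embed}
Let $p>0$ be smaller than a suitable absolute constant, and put $d=\varepsilon p^{-1}\log(1/p)$. Suppose that every vertex of a red-blue $K_N$ has blue degree at most $pN$ and lies in at most $p^{5/2}N^2$ blue triangles. Let $F$ be a graph with $|F|\le\min\{p^{1/5}N,p^{-2}\}$, and let $X$ be its set of vertices of degree greater than $d$. If there is a red clique of order $2|X|$, then there is a red $F$.
\end{lemma}

\begin{proof}
Let $I$ be such a clique, and let $Y$ consist of the vertices outside $I$ with at most $2p|I|$ blue neighbors in $I$. At most $pN|I|$ blue edges leave $I$, so
\[
M:=|Y|\ge N/2-2|F|\ge N/3.
\]
Put $\Lambda=p^{-1/10}$. We embed the vertices of $F$ randomly in a fixed order, starting with $X$. For $w\in V(F)\setminus X$ and $y\in Y$ we maintain a weight $a_w(y)\in\{0\}\cup[1,\infty)$, initially $1$. Let $b_w(y)=a_w(y)$ if $a_w(y)\le\Lambda$, and $b_w(y)=0$ otherwise. For each vertex $w$ and each edge $vw$ of $F-X$, define
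\[
S_w=\frac1M\sum_{y\in Y}a_w(y),\qquad
T_w=\frac1{M\log\Lambda}\sum_{y\in Y}a_w(y)\log a_w(y),
\]
\[
B_{vw}=\frac1{pNM}\sum_{(y,z)}b_v(y)b_w(z),
\]
where $(y,z)$ ranges over the ordered pairs in $Y$ that form a blue edge. Initially $S_w=1$, $T_w=0$, and $B_{vw}\le1$. We stop the process if any of the inequalities
\begin{equation}\label{state}
|S_w-1|\le\tfrac14,\qquad T_w\le\tfrac18,\qquad B_{vw}\le2
\end{equation}
fails.

\smallskip\noindent\emph{One step.}
Suppose that~\eqref{state} holds and $u$ is the next vertex. If $u\in X$, choose its image $x$ uniformly from the unused vertices of $I$, of which there are at least $|I|/2$. If $u\notin X$, choose $x$ from the unused vertices of $Y$ with probability proportional to $b_u(x)$. The weights $a_u(y)$ exceeding $\Lambda$ sum to at most $MT_u$, so the normalizing sum is at least
\[
3M/4-M/8-|F|\Lambda\ge M/2.
\]
Thus $x$ is chosen with probability at most $2b_u(x)/M$.

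For $y\in Y$, let $\eta(y)$ be the probability that $xy$ is a blue edge. We have $\eta(y)\le4p$ if $u\in X$, and $\eta(y)\le2\Lambda pN/M\le6\Lambda p$ otherwise. In particular, $\eta(y)\le1/2$. Every neighbor $w\notin X$ of $u$ satisfies
\begin{equation}\label{hazard}
\sum_{y\in Y}b_w(y)\eta(y)\le12pM,
\end{equation}
since this sum is at most $4pMS_w$ if $u\in X$, and at most $2pNB_{uw}$ otherwise.

Set $Z_y=0$ if $xy$ is a blue edge, and $Z_y=1/(1-\eta(y))$ otherwise. Then $\mathbb EZ_y=1$ and $Z_y\in\{0\}\cup[1,2]$. We \emph{update} each unembedded neighbor $w\notin X$ of $u$ by multiplying $a_w(y)$ by $Z_y$ for all $y$ with $a_w(y)\le\Lambda$.

A weight that exceeds $\Lambda$ never changes again. Hence, if $w$ is unembedded, $y$ is unused, and $b_w(y)>0$, then $y$ is joined in red to the images of all embedded neighbors of $w$. It therefore suffices to show that, with positive probability, the process is never stopped.

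\smallskip\noindent\emph{Expected changes.}
Condition on the history before a step. If $w$ is updated, the expected change of $S_w$ is $0$. By~\eqref{hazard}, that of $T_w$ is
\[
\frac1{M\log\Lambda}\sum_{y\in Y}b_w(y)\log\frac1{1-\eta(y)}\le\frac{24p}{\log\Lambda}.
\]
Define $\widetilde B_{vw}$ by the formula for $B_{vw}$, replacing $b_v(y)$ by $b_v(y)Z_y$ if $v$ is updated and $b_w(z)$ by $b_w(z)Z_z$ if $w$ is updated. The new value of $B_{vw}$ is at most $\widetilde B_{vw}$. If only one of $v,w$ is updated, then $\mathbb E\widetilde B_{vw}=B_{vw}$. Suppose that both are, and let $\eta(y,z)$ be the probability that $xy$ and $xz$ are both blue edges. Then
\[
\mathbb E(Z_yZ_z)=\frac{1-\eta(y)-\eta(z)+\eta(y,z)}{(1-\eta(y))(1-\eta(z))}\le1+4\eta(y,z).
\]
The hypothesis on triangles gives $\sum_{(y,z)}\eta(y,z)\le2p^{5/2}N^2$, so
\[
\mathbb E\widetilde B_{vw}-B_{vw}\le\frac{8\Lambda^2p^{5/2}N^2}{pNM}\le24p^{13/10}.
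\]
Each vertex is updated at most $d$ times. Thus the expected changes sum to at most $240\varepsilon<1/16$ for $T_w$, and the quantities $\mathbb E\widetilde B_{vw}-B_{vw}$ sum to at most $24dp^{13/10}<1/16$.

\smallskip\noindent\emph{Concentration.}
Given the history, each of the new $S_w$, the new $T_w$, and $\widetilde B_{vw}$ is a fixed sum of nonnegative terms from which the choice of $x$ deletes some. For $S_w$ and $T_w$, at most $pN$ terms are deleted, each at most $2\Lambda/M$ and $4\Lambda/M$, respectively. For $\widetilde B_{vw}$, at most $2(pN)^2$ terms are deleted, each at most $4\Lambda^2/(pNM)$. Hence each of these variables differs from its conditional mean by at most $24\Lambda^2p=24p^{4/5}$.

For a fixed quantity, these differences form a martingale difference sequence, taken to be zero after stopping. They can be nonzero only at a predetermined set of at most $2d$ steps. By Azuma's inequality, a given partial sum exceeds $1/16$ in absolute value with probability at most
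\[
2\exp\left(-\frac{(1/16)^2}{4d\,(24p^{4/5})^2}\right)\le\exp(-p^{-1/2}).
\]
There are at most $3|F|^3\le3p^{-6}$ choices of a quantity and a time. So with positive probability all the partial sums lie in $[-1/16,1/16]$. Then~\eqref{state} holds throughout, and $F$ is embedded.
\end{proof}

Theorem~\ref{size} follows from~\eqref{AKS} and the case $L=1$ of the next lemma. Large $L$ is needed for part (3) of Theorem~\ref{sharp}.

\begin{lemma}\label{compare}
For every $m\ge4$ there is $C=C(m)$ such that, for each fixed $L\ge1$ and all sufficiently large real $s$, every graph $F$ with at most $s^2$ edges and no isolated vertices satisfies
\[
r(F,K_m)\le\max\{r(K_{\lceil Ls\rceil},K_m),\ CR_m(s)/L\}.
\]
\end{lemma}

\begin{proof}
Let $F_1$ be induced by the vertices of degree greater than $2s^{3/4}$, so that $|F_1|\le s^{5/4}$. We first bound $r(F_1,K_j)$, applying Lemma~\ref{embed} with $N\ge s^{7/4}$ and $1/N\le p\le s^{-2/3}$. For such parameters $|F_1|\le\min\{p^{1/5}N,p^{-2}\}$, and the set $X\subseteq V(F_1)$ of that lemma satisfies
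\begin{equation}\label{X}
2|X|\le\frac{4s^2}{d}\le\frac{6ps^2}{\varepsilon\log s}.
\end{equation}

Let $N=\lceil6R_3(s)/\varepsilon\rceil$, and suppose that $K_N$ has no red $F_1$ and no blue triangle. Let $D<|F_1|$ be the order of a largest red clique, and put $p=D/N$. Blue neighborhoods are red cliques, so blue degrees are at most $pN$. By~\eqref{X} we have $2|X|\le D$, contradicting Lemma~\ref{embed}. Thus $r(F_1,K_3)\le C_3R_3(s)$ for an absolute constant $C_3$.

Now let $j\ge4$, and assume $r(F_1,K_i)\le C_iR_i(s)$ for $3\le i<j$, where $C_i$ depends only on $i$. Put
\[
N=\max\left\{r(K_{\lceil Ls\rceil},K_j),\ \left\lceil\frac{6C_{j-1}R_j(s)}{\varepsilon L}\right\rceil\right\},\qquad p=\frac{\varepsilon L\log s}{6s},
\]
and suppose that $K_N$ has no red $F_1$ and no blue $K_j$. Blue degrees are less than $r(F_1,K_{j-1})\le pN$. The number of blue triangles on a blue edge is less than
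\[
r(F_1,K_{j-2})=O(s^{1/4}R_{j-2}(s))=O(s^{1/4}p^2N)=o(p^{3/2}N),
\]
where for $j=4$ we used $r(F_1,K_2)=|F_1|$. So each vertex lies in at most $p^{5/2}N^2$ blue triangles. There is a red $K_{\lceil Ls\rceil}$, and $2|X|\le Ls$ by~\eqref{X}, again contradicting Lemma~\ref{embed}. Hence $r(F_1,K_j)\le N$. Taking $L=1$ and using~\eqref{AKS} provides $C_j$ and completes the induction. In particular, the asserted bound holds for $F_1$.

Finally, Lemma~\ref{greedy} gives
\[
r(F,K_j)\le\max\{r(F_1,K_j),\ 2s^{3/4}r(F,K_{j-1})+2s^2\}.
\]
The second entry is $o(R_j(s))$. For $j=4$ this follows from Lemma~\ref{triangle}, and for $j>4$ from the inductive bound $r(F,K_{j-1})=O(R_{j-1}(s))$.
\end{proof}

\section{A trichotomy with many suspended paths}\label{sec3}

The proof of Theorem~\ref{ZC} uses one suspended path of order about $m^2t^2$. We shall use $mt$ paths of bounded order instead. The required variant of the trichotomy follows from the same suppression argument as in~\cite{ZC}.

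\begin{lemma}\label{tri}
Let $q\ge2$ and $h\ge1$, and let $G$ be connected with $e(G)=|G|+k-2$. If $G$ has neither $h$ disjoint suspended paths of order $q+1$ nor a matching of $h$ end-edges, then all but at most $4(q+1)(h+k)$ of its vertices are leaves.
\end{lemma}

\begin{proof}
We may assume $|G|\ge3$. Fewer than $h$ vertices are adjacent to leaves. Let $D$ consist of these vertices and all vertices of degree at least $3$, and let $Z$ consist of the other non-leaves. If $D$ is empty, then $G$ is a cycle and $|G|<(q+1)h$.

Otherwise each component of $G[Z]$ is a path joined to $D$ by exactly two edges. Delete the leaves of $G$ and replace each such path by an edge or loop. This gives a multigraph on $D$ with $|D|+k-2$ edges, in which fewer than $h$ vertices have degree less than $3$. Hence $3(|D|-h)\le2(|D|+k)$, that is, $|D|\le3h+2k$. It follows that $G[Z]$ has at most $3(h+k)$ components. Cut each into paths of order $q+1$ and a remainder of order at most $q$. Fewer than $h$ paths of order $q+1$ arise, so
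\[
|D|+|Z|\le3h+2k+(q+1)h+3q(h+k)\le4(q+1)(h+k).\qedhere
\]
\end{proof}

\section{Two further lemmas}\label{sec4}

The following terminology lets us attach leaves and lengthen paths in the same way. Fix $m\ge3$. A \emph{site} in a red-blue complete graph is either a single vertex or a red path of order $m^2$. A vertex $y$ outside a site $P$ \emph{fits} $P$ if $P$ is a vertex joined to $y$ in red, or if $P$ is a path and some red path with the same ends has vertex set $V(P)\cup\{y\}$. The next lemma is a form of the standard path extension argument (compare~\cite{Burr1981,EFRS}).

\begin{lemma}\label{site}
Let $Q$ be a blue $K_{m-1}$ disjoint from a site $P$. If no vertex of $Q$ fits $P$, then $V(P)\cup V(Q)$ contains a blue $K_m$.
\end{lemma}

\begin{proof}
This is clear if $P$ is a vertex. Let $P=x_1\cdots x_q$ with $q=m^2$, and suppose there is no such $K_m$. Let $y\in V(Q)$. If $yx_i$ is red and $i<q$, then $yx_{i+1}$ is blue. If $yx_i$ and $yx_j$ are red and $i<j<q$, then $x_{i+1}x_{j+1}$ is blue, since otherwise
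\[
x_1\cdots x_i\,y\,x_jx_{j-1}\cdots x_{i+1}\,x_{j+1}\cdots x_q
\]
is a red path. So $y$ and the successors of its red neighbors on $P$ form a blue clique. Allowing for $x_q$, we see that $y$ has at most $m-1$ red neighbors on $P$. As $q>(m-1)^2$, some vertex of $P$ is joined in blue to all of $Q$, a contradiction.
\end{proof}

The second lemma is implicit in the treatment of $m=2$ in~\cite{ZC}.

\begin{lemma}\label{matching}
If $G$ has $n$ vertices and an independent set of size $2t-2$, then $r(G,tK_2)\le n+t-1$.
\end{lemma}

\begin{proof}
Suppose that a maximum blue matching in $K_{n+t-1}$ has at most $t-1$ edges. The uncovered vertices form a red clique. Each matching edge has an end with at most one uncovered blue neighbor, or else the matching could be enlarged. Delete the other end of each matching edge. At least $n$ vertices remain, and all blue edges among them lie within a set of at most $2t-2$ vertices. Map an independent set of $G$ onto this set, and embed the rest of $G$ arbitrarily.
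\end{proof}

\section{Proof of Theorem~\ref{core}}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{core}]
The lower bound follows from~\eqref{lower} and $G^*\subseteq G$. We prove the upper bound by induction on $m$, with $c_0$ sufficiently small in terms of $m$. Note that $n\ge1/c_0$. If $m=2$, then $G$ has average degree at most $3$, and hence an independent set of size at least $n/4\ge2t-2$. So Lemma~\ref{matching} applies.

Let $m\ge3$ and $c_0\le c_0(m-1)$. We have $r(G^*,K_{m-2})\le c_0n$, and $r(G^*,tK_{m-1})\le n$ by~\eqref{copies}. The induction hypothesis therefore gives
\begin{equation}\label{IH}
r(G,\tau K_{m-1})=(n-1)(m-2)+\tau\qquad(1\le\tau\le t).
\end{equation}
Put $N=(n-1)(m-1)+t$. Suppose that a coloring on $\max\{N,r(G^*,tK_m)\}$ vertices has no red $G$ and no blue $tK_m$.

\begin{claim}\label{U}
Some set $U$ of $\lceil n/4\rceil$ vertices contains no blue $K_{m-1}$.
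\end{claim}

\begin{proof}
Suppose not, and let $H$ be the set of vertices of blue degree greater than $n/3$. Since $n/3-mt\ge\lceil n/4\rceil$, each vertex of $H$ lies in a blue $K_m$ avoiding any prescribed $mt$ other vertices. Choosing such cliques successively shows that $|H|<t$ and that no blue $(t-|H|)K_m$ is disjoint from $H$.

Recolor all edges meeting $H$ blue. There is still no blue $tK_m$, so there is a red $G^*$. This copy avoids $H$, since $G^*$ has no isolated vertices, and it is red in the original coloring. At least $2n-1\ge2n/3+n$ vertices lie outside $H$. Lemma~\ref{greedy} with $d=2$ now gives a red $G$, a contradiction.
\end{proof}

Restrict the coloring to a set $V\supseteq U$ of exactly $N$ vertices. Let $\mathcal A$ be a largest family of disjoint blue copies of $K_m$ in $V$, and let $W$ be the set of uncovered vertices. Then $|\mathcal A|\le t-1$, and $W$ contains no blue $K_m$.

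Put $q=m^2$ and $h=mt$. Call a graph $J$ \emph{small} if $J^*=G^*$ and $|J|\le4(q+1)(h+k)$. Starting from $r(J,K_1)\le1$ and iterating Lemma~\ref{greedy} with $d=2$, we find that every small graph satisfies
\begin{equation}\label{small}
r(J,K_{m-1})\le2^m\max\{c_0n,|J|\}\le n/8.
\end{equation}

\begin{case}
$G$ has $h$ disjoint suspended paths of order $q+1$, or a matching of $h$ end-edges.
\end{case}

\begin{claim}\label{fit}
If $D\subseteq W$, $|D|\le n-h$, and $P$ is a site within $D$, then at least $t$ vertices of $W\setminus D$ fit $P$.
\end{claim}

\begin{proof}
By Lemma~\ref{site}, the vertices of $W\setminus D$ that do not fit $P$ span no blue $K_{m-1}$. By~\eqref{IH} there are at most $(n-1)(m-2)$ of them. The number that fit is thus at least
\[
N-m(t-1)-(n-h)-(n-1)(m-2)=t+m-1.\qedhere
\]
\end{proof}

A \emph{reduction} deletes a leaf or shortens a suspended path of order $q+1$ to order $q$; operations of this kind go back to~\cite{BEFRS}. Reductions preserve connectivity, the $3$-core, and the difference between size and order. Let $G'$ arise from $G$ by reducing each of the $h$ given paths or end-edges once, so that $|G'|=n-h$. Continue reducing for as long as possible, and call the result $G_0$. It has no leaf and no suspended path of order $q+1$, so it is small by Lemma~\ref{tri}.

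Since $|U\cap W|\ge n/4-mt\ge n/8$, there is a red $G_0$ in $U\cap W$ by~\eqref{small}. A reduction can be undone in a red copy by using any unused vertex that fits the corresponding site. Claim~\ref{fit} therefore lets us undo the reductions one at a time inside $W$ until we reach a red $G'$. Let $D$ be its vertex set, and let $P_1,\dots,P_h$ be the disjoint sites corresponding to the $h$ reductions from $G$ to $G'$.

Distinct vertices $y_1,\dots,y_h\in V\setminus D$ with $y_i$ fitting $P_i$ would complete a red $G$. So, by Hall's theorem, there is a nonempty set $S$ of these sites such that fewer than $|S|$ vertices of $V\setminus D$ fit some member of $S$. Claim~\ref{fit} gives $|S|>t$. At least
\[
N-(n-h)-(h-1)=(n-1)(m-2)+t
\]
vertices of $V\setminus D$ fit no member of $S$, and by~\eqref{IH} they contain a blue $tK_{m-1}$. Pair its cliques with $t$ distinct members of $S$. Lemma~\ref{site} yields a blue $tK_m$, a contradiction.

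\begin{case}
$G$ has neither of the structures in Case 1.
\end{case}

Call a vertex \emph{rich} if it has at least $n-1$ red neighbors in $V$.

\begin{claim}\label{rich}
Some set of at least $n/8$ rich vertices contains no blue $K_{m-1}$.
\end{claim}

\begin{proof}
Call a blue $K_{m-1}$ in $W$ \emph{heavy} if its vertices have at least $t$ common blue neighbors in $V$. These neighbors lie outside $W$, so two of them lie in a single member of $\mathcal A$. Assign the heavy clique to such a member. If two disjoint heavy cliques were assigned to the same member, they could be completed by distinct vertices of it, giving a family larger than $\mathcal A$. Hence a maximal family of disjoint heavy cliques has at most $t-1$ members. Deleting them from $W$ leaves a set $W'$ with no heavy clique and with $|V\setminus W'|\le2mt$.

If all vertices of $W'$ are rich, take $U\cap W'$. Otherwise let $Q$ be a maximal blue clique among the non-rich vertices of $W'$. Then $1\le|Q|\le m-1$, and $Q$ has at least $N-|Q|(n-1)$ common blue neighbors. If $|Q|=m-1$, then $Q$ is heavy, which is impossible. So $Q$ has at least $n$ common blue neighbors, and at least $n-2mt\ge n/8$ of them lie in $W'$. These vertices are rich by the maximality of $Q$. They span no blue $K_{m-1}$, because $W$ contains no blue $K_m$.
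\end{proof}

By Lemma~\ref{tri}, deleting all leaves of $G$ gives a small graph. By~\eqref{small} and Claim~\ref{rich}, it has a red copy consisting of rich vertices. The leaves can now be attached one at a time, since each parent has at least $n-1$ red neighbors, of which at most $n-2$ are occupied. This gives a red $G$, the final contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{sharp}}\label{sec6}

Let $G$ be connected with $n$ vertices and $n+k-2$ edges. Every nonempty subgraph $J$ of $G$ has $e(J)-|J|\le k-2$. As $|G^*|\le\frac23e(G^*)$, it follows that $e(G^*)\le3k$. We may assume $c_0\le1/(m+1)$. Then Theorem~\ref{core} and~\eqref{copies} show that
\begin{equation}\label{criterion}
\max\{k,\ t,\ r(G^*,K_m)\}\le c_0n\quad\Longrightarrow\quad G\text{ is $tK_m$-good}.
\end{equation}
Also, for fixed $m\ge4$ and $a>0$,
\begin{equation}\label{inverse}
s\sim a\sqrt{\Phi_m(n)}\quad\Longrightarrow\quad R_m(s)\sim a^{m-1}(m-1)^{m-2}n.
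\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
There are $a>0$ and $n_0$, depending only on $m$, such that for $n\ge n_0$ every graph $F$ with at most $a^2\Phi_m(n)$ edges and no isolated vertices has $r(F,K_m)\le c_0n$. This follows from Lemma~\ref{triangle} if $m=3$, and from Theorem~\ref{size} and~\eqref{inverse} if $m\ge4$. Put $c=\min\{c_0,a^2/3,1/n_0\}$, with $n_0$ large enough that $\Phi_m(n)\le n$ for $n\ge n_0$. The hypothesis $1\le t\le cn$ forces $n\ge n_0$, and~\eqref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Theorem~\ref{main} gives $\kappa_{m,t}(n)=\Omega(\Phi_m(n))$. By~\eqref{copies}, a graph that is not $K_m$-good is not $tK_m$-good.

(1) We follow Brandt's idea of using an expander. Let $G$ be the union of a spanning path and a random graph with edge probability $800/n$. With probability tending to $1$, it has $O(n)$ edges and, since $3^ne^{-2n}\to0$, any two disjoint sets of at least $n/20$ vertices are joined by an edge. Split $K_{2n-1}$ into five nearly equal parts arranged cyclically. Color the edges between consecutive parts blue and all others red. There is no blue triangle. A red $G$ would meet at most two parts in $n/20$ or more vertices, so $n\le2\lceil2n/5\rceil+3n/20$, which is false for large $n$.

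(2) Suppose that $4\le s\le n$ and $r(K_s,K_m)>(n-1)(m-1)+1$. Then the $n$-vertex graph formed by attaching a path to $K_s$ is not $K_m$-good, so $\kappa_{m,t}(n)\le s^2$. By~\eqref{recent}, for any fixed $\delta>0$ and large $n$ we may take $s=\lceil\sqrt{\Phi_m(n)}\,(\log n)^\delta\rceil$.

(3) If $r(K_s,K_m)=\Theta(R_m(s))$, then by~\eqref{inverse} the preceding argument works with $s=\lceil a\sqrt{\Phi_m(n)}\rceil$ for a large constant $a$.

Otherwise, by~\eqref{AKS}, we have $r(K_\sigma,K_m)=o(R_m(\sigma))$ along some sequence of integers $\sigma\to\infty$. Fix any $a>0$. With $C$ as in Lemma~\ref{compare}, fix $L\ge1$ such that $Ca^{m-1}(m-1)^{m-2}/L\le c_0/2$. For $\sigma$ in the sequence, put $s=\sigma/L$, and let $n$ be the largest integer with $a\sqrt{\Phi_m(n)}\le s$. By~\eqref{inverse}, we have $r(K_\sigma,K_m)=o(n)$, and $CR_m(s)/L\le c_0n$ for large $\sigma$. Lemma~\ref{compare} and~\eqref{criterion} give $\kappa_{m,t}(n)\ge\lfloor a^2\Phi_m(n)/3\rfloor$ for infinitely many $n$. Since $a$ is arbitrary, $\kappa_{m,t}(n)/\Phi_m(n)$ is unbounded.

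(4) Let $\mu$ be the least cycle rank in the statement. The clique used in part (2), together with~\eqref{copies}, shows that $\mu=o(\Phi_{m-1}(n))$; in particular, $\mu=o(n)$. Suppose $k\le\mu$. Then $r(G^*,K_{m-1})=o(n)$ by Lemma~\ref{triangle} or Theorem~\ref{size}. The cycle rank of $G^*$ is at most $k-1<\mu$, so $r(G^*,tK_m)\le(n-1)(m-1)+t$. By Theorem~\ref{core}, $G$ is $tK_m$-good.

Conversely, a graph $F$ attaining $\mu$ has at most $2\mu<n$ vertices. Adding bridges and leaves extends it to a connected $n$-vertex graph of cycle rank $\mu$. This graph has $k=\mu+1$ and is not $tK_m$-good.
\end{proof}

\noindent\textbf{Remark.}
Let $G$ be connected with $n$ vertices and independence number less than $t$, where $t\le n$. Color a $K_{2t-1}$ inside $K_{n+t-1}$ blue and the other edges red. Add $m-2$ red cliques of order $n-1$, and color all remaining edges blue. Any $n$ vertices of the first part include $t$ vertices of the blue $K_{2t-1}$, so there is no red $G$. Every blue $K_m$ uses at least two vertices of that $K_{2t-1}$, so there is no blue $tK_m$. The coloring has $(n-1)(m-1)+t$ vertices, so $G$ is not $tK_m$-good. In particular, Theorem~\ref{main} fails for $P_n$ when $\lceil n/2\rceil<t\le n$. We have not determined the best constant in the condition $t\le cn$.

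\end{document}
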